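\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\begin{document}
\title{{\large For every odd $n$, $K_{n,n}$ has an almost perfect 1-factorization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\qed}{\hfill $\Box$ }
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\baselineskip=18pt
\parindent=0.5cm

\begin{abstract}
\baselineskip=16pt
Two perfect matchings form a perfect pair if their union is a Hamilton
cycle. It is conjectured that for odd $n$ the graph $K_{n,n}$ has a
1-factorization in which all pairs are perfect or, equivalently, that
$K_{n-1,n}$ is acyclically edge-$n$-colorable. The known infinite
families, and the recent asymptotic result of Cheng and Sgueglia, are
built on prime numbers. In this paper we give a construction that needs
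no primes. For every odd $n$, it yields a 1-factorization of $K_{n,n}$ in
which only $n^{1+o(1)}$ of the $\binom n2$ pairs are not perfect. It also
shows that every balanced bipartite graph, and so every chordal bipartite
graph, has acyclic chromatic index at most $\Delta+3$, and at most
$\Delta+2$ when $\Delta$ is odd.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A proper edge coloring of
a graph $G$ is {\em acyclic} if every cycle receives at least three
colors. The least number of colors in such a coloring is the {\em acyclic
chromatic index} $a'(G)$. We write $\Delta$ for the maximum degree of $G$.
A {\em 1-factorization} of $G$ is a partition of $E(G)$ into perfect
matchings, called {\em factors}. Two factors form a {\em perfect pair} if
their union is a Hamilton cycle, and a 1-factorization is {\em perfect} if
all its pairs are.

The central problem on acyclic edge colorings is due to Fiam\v{c}\'{\i}k
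\cite{F} and to Alon, Sudakov and Zaks \cite{ASZ}.

\begin{conjecture}\label{c1}
Every graph $G$ satisfies $a'(G)\le\Delta+2$.
\end{conjecture}

The bound $64\Delta$ of Alon, McDiarmid and Reed \cite{AMR} has been
lowered several times \cite{EP,FLP,KLS}, to a little over $3\Delta$.
Graphs of large girth need only $(1+\varepsilon)\Delta+O(1)$ colors
\cite{CPRW}, and planar graphs need at most $\Delta+5$ \cite{SL}. For
$\Delta=4$, the conjecture was proved by Basavaraju and Chandran \cite{BC}
in the non-regular case and by Wang, Shu and Wang \cite{WSW} in the
regular case.

Dense regular graphs leave the least room. For odd $n\ge3$ we have
$a'(K_{n,n})\ge n+2$ \cite{BCK}, and the upper bounds in
\cite{ASZ,VSS} for complete and complete bipartite graphs come from
perfect 1-factorizations. Kotzig \cite{K} conjectured that $K_{n+1}$ has a
perfect 1-factorization for every odd $n\ge3$. A standard construction
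\cite{L,W} turns a 1-factorization of $K_{n+1}$ into one of $K_{n,n}$ and
preserves perfect pairs. Thus Kotzig's conjecture has the following
bipartite form (see Wanless \cite{W}).

\begin{conjecture}\label{c2}
For every odd $n\ge3$, the graph $K_{n,n}$ has a perfect 1-factorization.
\end{conjecture}

Deleting a vertex shows that Conjecture \ref{c2} is equivalent to
$a'(K_{n-1,n})=n$. The parity condition is needed: for even $n$ the two
factors of a perfect pair have opposite signs, so at most $n^2/4$ pairs
are perfect. The conjecture holds for $n=p$, $n=2p-1$ and $n=p^2$, where
$p$ is an odd prime \cite{K,A,BMW}. For general $n$, Wagner \cite{Wa}
proposed to make as many pairs perfect as possible. Recently Cheng and
Sgueglia \cite{CS} constructed $n-O(n^{0.525})$ matchings of $K_{n+1}$
that are pairwise perfect. This gives a 1-factorization of $K_{n,n}$ with
$O(n^{1.525})$ imperfect pairs. The exponent comes from gaps between
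primes \cite{BHP}, and the Riemann hypothesis would only lower it to
$3/2+o(1)$.

In this paper we show that $n^{1+o(1)}$ imperfect pairs suffice for every
odd $n$ (Theorem \ref{main}). Up to the factor $n^{o(1)}$, this is the
number of pairs that contain a single factor. In the usual cyclic
construction, two factors at distance $t$ form $\gcd(t,n)$ cycles, which
is why primes are needed. We split one side of $K_{n,n}$ into parts of
sizes $b+1$ and $b$, on which a two-colored walk moves in opposite
directions. The sum $n=(b+1)+b$ is then replaced by the difference
$(b+1)-b=1$. The same idea gives $a'(G)\le\Delta+3$ for bipartite graphs
with no induced cycle of length $2\pmod 4$, and Conjecture \ref{c1} for
those with odd $\Delta$ (Theorem \ref{bal}).

We do not settle either conjecture in full. In particular, some pairs in
our 1-factorizations are indeed imperfect.

\section{Perfect pairs and acyclic chromatic indices}

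We first fix some notation. Let $n=2b+1$ with $b\ge2$, and let $[i,j]$
denote the set of integers from $i$ to $j$. The two sides of $K_{n,n}$ are
the set $\mathbb Z_n$ of {\em columns} and the set
$$\{d_y: y\in\mathbb Z_b\}\cup\{h_u: u\in[b,2b]\}$$
of {\em symbols}. We regard a perfect matching as a bijection from columns
to symbols, and compose maps from right to left. Then $M$ and $M'$ form a
perfect pair if and only if $M'^{-1}M$ is an $n$-cycle.

For an $n$-cycle $\sigma$ on the columns and a nonempty set $J$ of
columns, let $\sigma_J(x)$ be the first of $\sigma(x),\sigma^2(x),\ldots$
that lies in $J$, where $x\in J$. We say that $\sigma$ {\em descends} on
an interval $J=[i,j]$ if $\sigma_J(x)=x-1$ for $x>i$ and $\sigma_J(i)=j$.
In that case $\sigma$ also descends on every subinterval of $J$. For
$i<j$, let $R_{[i,j]}$ be the rotation of $[i,j]$ by two places,
$$x\mapsto x+2\quad(i\le x\le j-2),\qquad j-1\mapsto i,\qquad j\mapsto i+1,$$
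which fixes all other columns.

For each integer $c$ we define perfect matchings $P^0_c$ and $P^1_c$ by
$$P^0_c(c+u)=\begin{cases} d_{2c+u}, & u\in[0,b-1],\\ h_u, & u\in[b,2b],\end{cases}
\qquad
P^1_c(c+u)=\begin{cases} h_{b+1}, & u=0,\\ d_{2c+u}, & u\in[1,b],\\
h_b, & u=b+1,\\ h_u, & u\in[b+2,2b].\end{cases}$$
They depend on the integer $c$, not only on its residue modulo $n$. The
{\em window} of $P^s_c$ is the interval $[c+s,c+s+b-1]$ of columns matched
to symbols $d_y$. Note that $P^1_c=P^0_c\gamma_c$, where $\gamma_c$ is the
3-cycle $c\mapsto c+b+1\mapsto c+b\mapsto c$.

We need two lemmas. The first is a standard fact about first-return maps.

\begin{lemma}\label{ret}
Let $\sigma$ be an $n$-cycle, and let $\rho$ be a permutation that fixes
every column outside $J$. If $\rho\sigma_J$ is a single cycle on $J$, then
$\rho\sigma$ and $\sigma\rho$ are $n$-cycles. In particular, if $\sigma$
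descends on an interval $J$ with $|J|\ge2$, then $R_J\sigma$ and
$\sigma R_J$ are $n$-cycles.
\end{lemma}

\proof Every orbit of $\rho\sigma$ meets $J$, and the first-return map of
$\rho\sigma$ on $J$ is $\rho\sigma_J$. The permutation $\sigma\rho$ is
conjugate to $\rho\sigma$. If $\sigma$ descends on $J$, then
$R_J\sigma_J$ is the rotation of $J$ by one place. \qed

\begin{lemma}\label{lap}
Suppose that $t\in[1,b]$ divides none of $b-1$, $b$, $b+1$. Let
$k\in[2,t-2]$ be the residue of $-b$ modulo $t$. For $s,s'\in\{0,1\}$, put
$\sigma_{ss'}=(P^{s'}_t)^{-1}P^s_0$. Then all four permutations
$\sigma_{ss'}$ are $n$-cycles, and the following hold.

{\rm (a)}\ $\sigma_{00}$ descends on $[0,t-1]$ and on $[b,b+t-1]$. It
visits $[0,t+1]\cup\{b,b+1\}$ in the cyclic order
$$0,\ \ t-1,t-2,\ldots,k+1,\ \ t+1,\ b+1,\ k,\ t,\ b,\ \ k-1,\ldots,1.$$

{\rm (b)}\ $\sigma_{11}(x)=\sigma_{00}(x-1)+1$ for every column $x$.

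{\rm (c)}\ $\sigma_{01}$ descends on $[0,t-1]$ and on $[b+1,b+t]$.

{\rm (d)}\ $\sigma_{10}$ visits $[1,t+1]$ in the cyclic order
$$k,\ \ t,t-1,\ldots,k+1,\ \ t+1,\ \ k-1,\ldots,1.$$
\end{lemma}

\proof The hypothesis gives $4\le t\le b-2$.

(a)\ For $x\in[b,2b]$ we have $\sigma_{00}(x)=x+t$ modulo $n$. For
$x\in[0,b-1]$, the column $\sigma_{00}(x)$ is the element of $[t,t+b-1]$
congruent to $x-t$ modulo $b$.

Start at $r\in[0,t-1]$. The orbit visits $r+b-t,r+b-2t,\ldots$ as long as
these numbers are at least $t$. If $r'$ is the first of them below $t$,
the orbit visits $r'+b\in[b,b+t-1]$ in its place. It then increases in
steps of $t$ until it passes $2b$, and so returns to $[0,t-1]$. The point
of return is congruent to $r+2b-n=r-1$ modulo $t$.

Call this part of the orbit the {\em lap} of $r$. It consists of $r$, all
$x\in[t,b-1]$ with $x\equiv r+b\pmod t$, and all $x\in[b,2b]$ with
$x\equiv r+2b\pmod t$. The $t$ laps cover all columns, and the lap of $r$
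is followed by that of $r-1$ modulo $t$. Hence $\sigma_{00}$ is an
$n$-cycle that descends on both intervals. Finally, $t$ and $t+1$ lie on
the laps of $k$ and $k+1$ respectively, while $\sigma_{00}(t)=b$ and
$\sigma_{00}(t+1)=b+1$. This gives the stated order.

(b)\ The map $x\mapsto P^1_c(x+1)$ is obtained from $P^0_c$ by a renaming
of the symbols that does not depend on $c$.

(c)\ We have $\sigma_{01}=\gamma_t^{-1}\sigma_{00}$. The cycle
$\sigma_{00}$ contains the segments $t,b,b+t$ and $b+1,b+t+1$. Composing
with $\gamma_t^{-1}$ removes $t,b$ from the first segment and inserts them
between the two points of the second. So $\sigma_{01}$ is an $n$-cycle
with the same order on $[0,t-1]$. As $b+t$ now takes the former place of
$b$, it descends on $[b+1,b+t]$.

(d)\ We have $\sigma_{10}=\sigma_{00}\gamma_0$. Thus $\sigma_{10}$
continues from $0$, $b$ and $b+1$ as $\sigma_{00}$ does from $b+1$, $0$
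and $b$ respectively. By (a), it is an $n$-cycle with the order
$$0,\ k,\ t,\ b,\ \ t-1,\ldots,k+1,\ \ t+1,\ b+1,\ \ k-1,\ldots,1.$$
Omitting $0$, $b$ and $b+1$ gives (d). \qed

\medskip

Let $T$ be the number of positive integers that divide at least one of
$b-1$, $b$, $b+1$. By the divisor bound, $T=n^{o(1)}$.

\begin{theorem}\label{main}
For every odd $n\ge5$, the graph $K_{n,n}$ has a 1-factorization with the
following property: after at most $23$ factors are set aside, each
remaining factor forms a perfect pair with all but at most $2T$ of the
other remaining factors. In particular, at most $(T+23)n=n^{1+o(1)}$ pairs
are not perfect.
\end{theorem}

\proof Let $I$ be the set of integers in $[-b,b]$ at distance at least $3$
from each of $0$, $\pm b/2$, $\pm b$. Then $|I|\ge n-23$. Let $A$ and $B$
be the sets of positive and negative elements of $I$, respectively. For
$c\in I$, put
$$s(c)=\begin{cases}1, & \text{if $b$ is even, and $0<c<b/2$ or $c<-b/2$},\\
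0, & \text{otherwise}.\end{cases}$$
The following is immediate from the choice of $I$.

\medskip
\noindent($*$)\ {\em If $c,c'\in I$ and $c-c'\equiv\pm1$ or
$\pm b\pmod n$, then $s(c)=s(c')$.}
\medskip

The columns $-2$ and $-1$ lie in the window of $P^{s(c)}_c$ for every
$c\in B$, and for no $c\in A$. We define
$$M_c=P^{s(c)}_c\quad(c\in A),\qquad
M_c=P^{s(c)}_c\,R_{[c+s(c),\,-1]}\quad(c\in B).$$
So for $c\in B$, the columns $-2$ and $-1$ take the first two symbols of
the window, and the columns before them move up by two. Since
$P^s_{c+n}(c+u)=d_{2c+u+2}$ on the window, we may instead describe these
two columns as taking the last two symbols:
\begin{equation}\label{alt}
M_c=P^{s(c)}_{c+n}\,R^{-1}_{[n-2,\,c+n+s(c)+b-1]}\qquad(c\in B).
\end{equation}

We first check that the matchings $M_c$ are edge-disjoint. Fix a column
$x$.

$\bullet$\ If $M_c(x)=h_u$ with $u\ge b+2$, then $c\equiv x-u\pmod n$.

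$\bullet$\ If $M_c(x)=h_b$, then either $c\equiv x-b$ and $s(c)=0$, or
$c\equiv x-b-1$ and $s(c)=1$. If $M_c(x)=h_{b+1}$, then either
$c\equiv x-b-1$ and $s(c)=0$, or $c\equiv x$ and $s(c)=1$. In both cases,
($*$) allows at most one $c\in I$.

$\bullet$\ Suppose that $x\in[0,n-3]$ and $M_c(x)=d_y$. The definition and
(\ref{alt}) give $y\equiv x+\tilde c\pmod b$, where $\tilde c$ is the
integer in $[x-b,x]$ congruent to $c$ modulo $n$. Two indices can give the
same $y$ only if their values of $\tilde c$ are $x$ and $x-b$. The first
requires $s=0$ and the second requires $s=1$, contrary to ($*$).

$\bullet$\ Suppose that $x\in\{-2,-1\}$ and $M_c(x)=d_y$. Then $c\in B$
and $y\equiv2c+s(c)+x+2\pmod b$. If $b$ is odd, this determines $c$. If
$b$ is even, it determines $s(c)$ and the residue of $c$ modulo $b/2$, and
hence again $c$.

The edges in none of the $M_c$ therefore form a regular bipartite graph.
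By K\"onig's theorem they split into $n-|I|\le23$ perfect matchings, which
are the factors that we set aside.

Now consider two elements of $I$ at cyclic distance $t\in[1,b]$ in
$\mathbb Z_n$, where $t$ divides none of $b-1$, $b$, $b+1$. It suffices to
show that their matchings form a perfect pair. Name the elements $c$ and
$e$ so that $e\equiv c+t\pmod n$, and put $s=s(c)$ and $s'=s(e)$.
Subtract $c$ from every column, and rename each $d_y$ as $d_{y-2c}$. This
turns $P^s_c$ and $P^{s'}_{c+t}$ into $P^s_0$ and $P^{s'}_t$. Let $\sigma$
be $M_e^{-1}M_c$ in the new coordinates. We must show that $\sigma$ is an
$n$-cycle. There are four cases.

\medskip
\noindent{\bf Case 1}\ \ $c,e\in A$.
\medskip

Here $e=c+t$ and $\sigma=\sigma_{ss'}$, which is an $n$-cycle by Lemma
\ref{lap}.

\medskip
\noindent{\bf Case 2}\ \ $c\in B$ and $e\in A$.
\medskip

Here $e=c+t$ and $\sigma=\sigma_{ss'}R_J$, where
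$J=[s,-1-c]\subseteq[s,t-1]$. We cannot have $(s,s')=(1,0)$, since that
would give $e-c>b$. By Lemma \ref{lap}(a)--(c), $\sigma_{ss'}$ descends on
$J$. So Lemma \ref{ret} applies.

\medskip
\noindent{\bf Case 3}\ \ $c\in A$ and $e\in B$.
\medskip

Here $e+n=c+t$. By (\ref{alt}), $\sigma=R_J\sigma_{ss'}$, where
$$J=[n-2-c,\ b+t+s'-1]\subseteq[b+2,\ b+t+s'-1].$$
We cannot have $(s,s')=(1,0)$, since that would give $c-e<b$ and hence
$t>b$. Again $\sigma_{ss'}$ descends on $J$ by Lemma \ref{lap}(a)--(c),
and Lemma \ref{ret} applies.

\medskip
\noindent{\bf Case 4}\ \ $c,e\in B$.
\medskip

Here $e=c+t$ and $s\ge s'$. With $z=-1-c$, we have
$\sigma=R^{-1}_{[t+s',z]}\,\sigma_{ss'}\,R_{[s,z]}$. A direct check gives
$$R_{[s,z]}R^{-1}_{[t+s',z]}=R_J,\qquad\text{where } J=[s,\,t+s'+1].$$
Thus $\sigma$ is conjugate to $R_J\sigma_{ss'}$. By Lemma \ref{ret}, it
remains to show that $R_J(\sigma_{ss'})_J$ is a single cycle.

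\medskip
\noindent{\bf Case 4.1}\ \ $s=s'$.
\medskip

By Lemma \ref{lap}(b) we may assume that $s=s'=0$, so that $J=[0,t+1]$.
From the order in Lemma \ref{lap}(a), $R_J(\sigma_{00})_J$ is the cycle
$$(0,\ \ t+1,\ \ k+2,k+3,\ldots,t,\ \ k+1,\ \ 1,2,\ldots,k).$$

\medskip
\noindent{\bf Case 4.2}\ \ $s=1$ and $s'=0$.
\medskip

Now $J=[1,t+1]$. From the order in Lemma \ref{lap}(d),
$R_J(\sigma_{10})_J$ is the cycle
$$(1,\ \ k+2,k+3,\ldots,t+1,\ \ k+1,\ \ 2,3,\ldots,k).$$

In both subcases the cycle contains all of $J$. Each $c\in I$ has at most
two partners at any given cyclic distance, and at most $T$ distances were
excluded. The theorem follows. \qed

\medskip

We turn to acyclic edge colorings. A bipartite graph is {\em balanced} if
it has no induced cycle of length $2\pmod4$. Chordal bipartite graphs,
whose induced cycles all have length $4$, are examples. We use the
following theorem of Berge, stated here for graphs rather than
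hypergraphs.

\begin{lemma}\label{berge}{\rm(\cite[Chapter 5]{Be})}
Let $G$ be a balanced bipartite graph with $\Delta\le N$. Then each side
of $G$ can be colored with $N$ colors so that any two vertices with a
common neighbor receive different colors.
\end{lemma}

\begin{theorem}\label{bal}
Let $G$ be a balanced bipartite graph. Then $a'(G)\le\Delta+2$ if $\Delta$
is odd, and $a'(G)\le\Delta+3$ if $\Delta$ is even.
\end{theorem}

\proof We may assume that $\Delta\ge2$. Let $N=2b-1$ be the odd number in
$\{\Delta,\Delta+1\}$, and let $n=N+2$. Lemma \ref{berge} gives a
homomorphism from $G$ to $K_{N,N}$ that is injective on every
neighborhood. Along such a map, a proper edge coloring pulls back to a
proper edge coloring. A bichromatic cycle of $G$ maps to a bichromatic
closed walk that never backtracks. Hence it suffices to color $K_{N,N}$
acyclically with $n$ colors.

We obtain $K_{N,N}$ by deleting the columns $-2,-1$ and the symbols
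$h_b,h_{b+1}$. Call an integer {\em ordinary} if it is not congruent to
$-2$ or $-1$ modulo $n$. The other integers come in consecutive pairs,
called {\em gaps}. The function $\psi(x)=x-2\lfloor x/n\rfloor$ numbers
the ordinary integers consecutively. For an integer $c$, give color $c$ to
the edges that join an ordinary $x$ to
$$d_{\psi(x)+c}\ \text{ if } x\in[c,c+b-1],\qquad
h_{x-c}\ \text{ if } x\in[c+b+2,c+2b].$$
Adding $n$ to both $x$ and $c$ increases $\psi(x)+c$ by $4b$, so this set
of edges depends only on $c$ modulo $n$. Each color class is a matching.
Each edge receives exactly one color, because $c\in[x-b+1,x]$ runs once
through the residues modulo $b$.

Suppose that there is a cycle $C$ with colors $c$ and $c+t$, where
$t\in[1,b]$. Represent its columns in $[c,c+2b]$, and traverse it so that
each column is left along color $c$. Put
$$E=[c,c+t-1],\qquad L=[c+t,c+b-1],\qquad F=[c+b,c+b+t-1].$$
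The columns $c+b$ and $c+b+1$ have no edge of color $c$, so they are not
on $C$. Let $a$ be the value of $\psi$ at the least ordinary integer that
is at least $c$. Then $\psi\le a+t-1$ on $E$, $\psi\le a+b-1$ on $L$, and
$\psi\ge a+b$ on the columns of $C$ in $F$.

From $x\in E\cup L$, the next column is some $x'\in L\cup F$ with
$\psi(x')=\psi(x)-t+jb$ for an integer $j$. If $x\in E$, then
$j\in\{1,2\}$, and the bounds above give $x'\in L$ for $j=1$ and $x'\in F$
for $j=2$. If $x\in L$, then $j\in\{0,1\}$. For $j=0$ we have $x'<x$ and
$x'\in L$. For $j=1$ we have $x'\ge x+b-t$, so $x'\in F$. From any other
column, $C$ advances in steps of $t$ until it passes $c+2b$ and enters
$E$.

Thus $C$ splits into laps. A lap starts at some $x\in E$, passes through a
unique $y\in F$, and is followed by a lap starting at some $x^+\in E$,
where
$$\psi(y)\equiv\psi(x)+2b,\qquad x^+\equiv y-n\pmod t.$$
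Put $\varepsilon=1$ if a gap lies between $x$ and $y$, and
$\varepsilon=-1$ otherwise. Then $y-x=\psi(y)-\psi(x)+1+\varepsilon$, and
therefore
$$x^+\equiv x+\varepsilon\pmod t.$$
If $\varepsilon$ is not the same on all laps, then a gap lies strictly
inside $E$ or strictly inside $F$. So there are three cases.

\medskip
\noindent{\bf Case 1}\ \ $\varepsilon$ is the same on all laps.
\medskip

Then $C$ has $t$ laps, and their points $y$ fill $F$. This is impossible,
since $c+b$ is not on $C$.

\medskip
\noindent{\bf Case 2}\ \ A gap lies strictly inside $E$.
\medskip

Then $\varepsilon=1$ if $x$ is to the left of the gap, and
$\varepsilon=-1$ if $x$ is to its right. Each lap moves $x$ one place
closer to the gap, so $C$ eventually reaches a deleted column, a
contradiction.

\medskip
\noindent{\bf Case 3}\ \ A gap lies strictly inside $F$.
\medskip

Now $x-\psi(x)$ is constant on $E$. Hence the point $y^+\in F$ of the next
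lap satisfies $\psi(y^+)\equiv\psi(y)+\varepsilon\pmod t$. The values of
$\psi$ on $F$ are $t-2$ consecutive integers, so this congruence is an
equality. Since $\varepsilon=-1$ if $y$ is to the left of the gap and
$\varepsilon=1$ if $y$ is to its right, each lap moves $y$ farther from
the gap. This is impossible on a cycle. \qed

\medskip

Complete bipartite graphs are balanced, so by \cite{BCK} the bound
$\Delta+2$ in Theorem \ref{bal} cannot be lowered for any odd
$\Delta\ge3$.

\begin{thebibliography}{99}
\small
\baselineskip=14pt

\bibitem{AMR} N. Alon, C. McDiarmid and B. Reed, Acyclic coloring of
graphs, Random Structures Algorithms 2 (1991) 277--288.

\bibitem{ASZ} N. Alon, B. Sudakov and A. Zaks, Acyclic edge colorings of
graphs, J. Graph Theory 37 (2001) 157--167.

\bibitem{A} B. A. Anderson, Finite topologies and Hamiltonian paths,
J. Combin. Theory Ser. B 14 (1973) 87--93.

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between
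consecutive primes, II, Proc. London Math. Soc. 83 (2001) 532--562.

\bibitem{BC} M. Basavaraju and L. S. Chandran, Acyclic edge coloring of
graphs with maximum degree 4, J. Graph Theory 61 (2009) 192--209.

\bibitem{BCK} M. Basavaraju, L. S. Chandran and M. Kummini, $d$-Regular
graphs of acyclic chromatic index at least $d+2$, arXiv:0804.4681.

\bibitem{Be} C. Berge, Hypergraphs: Combinatorics of Finite Sets,
North-Holland, 1989.

\bibitem{BMW} D. Bryant, B. M. Maenhaut and I. M. Wanless, A family of
perfect factorisations of complete bipartite graphs, J. Combin. Theory
Ser. A 98 (2002) 328--342.

\bibitem{CPRW} X. S. Cai, G. Perarnau, B. Reed and A. B. Watts, Acyclic
edge colourings of graphs with large girth, arXiv:1411.3047.

\bibitem{CS} Y. Cheng and A. Sgueglia, The perfect 1-factorisation
conjecture holds asymptotically, arXiv:2607.09459.

\bibitem{EP} L. Esperet and A. Parreau, Acyclic edge-coloring using
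entropy compression, European J. Combin. 34 (2013) 1019--1027.

\bibitem{FLP} P. M. S. Fialho, B. N. B. de Lima and A. Procacci, A new
bound on the acyclic edge chromatic number, Discrete Math. 343 (2020)
112037.

\bibitem{F} J. Fiam\v{c}\'{\i}k, The acyclic chromatic class of a graph
(in Russian), Math. Slovaca 28 (1978) 139--145.

\bibitem{KLS} L. Kirousis, J. Livieratos and A. Singh, An improvement on
the bound for the acyclic chromatic index, arXiv:2602.14859.

\bibitem{K} A. Kotzig, Hamilton graphs and Hamilton circuits, in: Theory
of Graphs and its Applications (Smolenice, 1963), Prague, 1964, 63--82.

\bibitem{L} P. J. Laufer, On strongly Hamiltonian complete bipartite
graphs, Ars Combin. 9 (1980) 43--46.

\bibitem{SL} Q. Shu and G. Lin, Planar graphs are acyclically edge
$(\Delta+5)$-colorable, arXiv:2306.15813.

\bibitem{VSS} A. Venkateswarlu, S. Sarkar and A. Sai Mali, On acyclic
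edge-coloring of complete bipartite graphs, arXiv:1503.03283.

\bibitem{Wa} D. G. Wagner, On the perfect one-factorization conjecture,
Discrete Math. 104 (1992) 211--215.

\bibitem{WSW} W. Wang, Q. Shu and Y. Wang, Every 4-regular graph is
acyclically edge-6-colorable, arXiv:1209.2471.

\bibitem{W} I. M. Wanless, Perfect factorisations of bipartite graphs and
Latin squares without proper subrectangles, Electron. J. Combin. 6 (1999)
R9.

\end{thebibliography}

\end{document}
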